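\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\seg}{Seg}
\DeclareMathOperator{\supp}{Supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{A Second Segre Bound for Fat Point Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Segre's bound, proved by Nagel and Trok, estimates the regularity index of a fat point scheme by the weights of linear subspaces $L$ divided by $\dim L$. We show that, once the regularity index is large compared with the multiplicities, it is either given by an exact formula involving curves of minimal degree or obeys a bound with denominator $\dim L+1$. This second bound is optimal, and nothing is assumed about the position of the points. We also prove a version with explicit constants. It characterizes equality in Segre's bound above an explicit threshold.
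\end{abstract}

\maketitle

\section{Introduction}

Let $X=\sum_{i=1}^s m_iP_i$ be a fat point scheme in $\PP^n$, $n\ge2$, over an algebraically closed field $K$ of any characteristic. Its \emph{regularity index} $r(X)$ is the first degree $d$ in which vanishing to order $m_i$ at every $P_i$ amounts to $\deg X$ independent conditions on forms. Put $m=\max m_i$, and call $w(Y)=\sum_{P_i\in Y}m_i$ the \emph{weight} of a subscheme $Y\subseteq\PP^n$. Confirming a conjecture of Trung and of Fatabbi and Lorenzini, Nagel and Trok \cite[Theorem 5.3]{NT} proved
\[
r(X)\le\seg X:=\max_{\dim L\ge1}\left\lceil\frac{w(L)-1}{\dim L}\right\rceil ,
\]
where $L$ runs over linear subspaces. Equality holds if the points in a maximizing subspace lie on a rational normal curve of that subspace \cite[Corollary 5.5]{NT}. In this paper we ask when else equality holds, and how far $r(X)$ drops when it fails.

By a \emph{curve} we mean a reduced scheme of pure dimension one. A connected curve $C$ with linear span $\spn C$ has degree at least $\dim\spn C$. If equality holds, $C$ is a \emph{curve of minimal degree}. Rational normal curves are the irreducible examples. These curves give a lower bound (Lemma \ref{lem:lower}):
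\[
r(X)\ge\rho(X):=\max\left\{\left\lceil\frac{w(C)-1}{\deg C}\right\rceil \;\Big|\; C\text{ a curve of minimal degree}\right\}.
\]
We prove in Theorem \ref{thm:optimal} that, for a constant $c_n$ depending only on $n$,
\begin{equation}\label{eq:optimal}
r(X)\le\max\{\rho(X),\ \seg'X,\ c_nm\},\qquad
\seg'X:=\max_{\dim L\ge2}\left\lceil\frac{w(L)+\max\{m-1,1\}}{\dim L+1}\right\rceil .
\end{equation}
Thus $r(X)=\rho(X)$ as soon as $r(X)$ exceeds the last two terms. For all $n$ and $m$, the bound $\seg'X$ is attained and its numerator cannot be lowered (Example \ref{exa:sharp}).

Our constant $c_n$ is large. By a different method we obtain a threshold that is small and independent of $n$. Theorem \ref{thm:explicit} states that, for every integer $t\ge2$,
\begin{equation}\label{eq:explicit}
r(X)\le\max\left\{\rho(X),\ \seg_tX,\ \left\lceil(t+\tfrac12)m\right\rceil\right\},\qquad
\seg_tX:=\max_{\dim L\ge2}\left\lceil\frac{w(L)+\dim L-2}{\dim L+1-1/t}\right\rceil .
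\end{equation}
It follows that if $\seg X\ge1+\max\{5m/2,\,4n-2\}$, then $r(X)=\seg X$ if and only if $\rho(X)=\seg X$ (Corollary \ref{cor:equality}).

The closest earlier results we know are the following.
\begin{itemize}
\item Segre's bound is attained by fat points on a rational normal curve \cite{CTV}, and by at most $n+3$ points of equal multiplicity that span $\PP^n$ \cite{T}.
\item For sufficiently many points in uniform position, Trung and Valla \cite{TV} and Nagel showed that maximal regularity forces a rational normal curve, and that otherwise a bound with denominator $n+1$ holds (see \cite[Theorem 1.3]{LP}). The paper \cite{TV} also bounds the regularity of fat points with such a support.
\item Large regularity is traced to a curve of low degree for finite subschemes of the plane in \cite{EP}, for finite schemes in linearly general position in \cite{LP}, and for Cayley--Bacharach sets in \cite{B}. These results measure a scheme by its degree, which for fat points is usually far larger than its weight.
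\item By \cite[Proposition 5.6]{NT}, if $s\ge2$, then for every $t\ge1$
\begin{equation}\label{eq:NT}
r(X)\le\max\left\{t\left\lceil\frac{w(W)-1}{h_W(t)-1}\right\rceil\;\Big|\;W\subseteq\supp X,\ |W|\ge2\right\},
\end{equation}
where $h_W$ is the Hilbert function. We use this in the proof of \eqref{eq:optimal}.
\end{itemize}

Our results leave a gap in low degrees. They say nothing about degrees below $5m/2$, and the term $c_nm$ cannot simply be omitted from \eqref{eq:optimal} (Example \ref{exa:quartic}). We do not know whether it can be omitted after replacing $\max\{m-1,1\}$ by $m$.

The paper is organized as follows. Section 2 describes the finite schemes whose Hilbert function grows as slowly as possible. In Section 3 we construct interpolating forms as determinants of general matrices, subject to numerical conditions that are verified in Section 4. Section 5 treats fat points on a curve of bounded degree. Both bounds are proved in Section 6, which ends with the examples.

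\section{Connected Finite Schemes}

In this section we prove a form of Castelnuovo's lemma that needs no general position hypothesis and allows one tangent vector.

Let $R=K[x_0,\ldots,x_n]$, let $Z\subset\PP^n$ be a finite scheme, and put $\delta_j(Z)=h_Z(j)-h_Z(j-1)$. A \emph{relation} of degree $j$ on $Z$ is a linear functional on $H^0(\Oc_Z(j))$ that vanishes on the image of $[R]_j$. The relations form a space $\Omega_j(Z)$ of dimension $\deg Z-h_Z(j)$. It contains $\Omega_j(Z')$ for each subscheme $Z'\subseteq Z$. A form $f$ maps $\Omega_j(Z)$ to $\Omega_{j-\deg f}(Z)$ by $(f\beta)(g)=\beta(fg)$. A \emph{part} of $Z$ is an open subscheme $U$, and $\beta_U$ denotes the component of $\beta$ on $U$. We call $Z$ \emph{almost reduced} if $\deg Z\le\deg Z_\red+1$.

Multiplying by a power of a general linear form, one sees for $Z'\subseteq Z$:
\begin{equation}\label{eq:lowerdeg}
h_{Z'}(j)=h_Z(j)\quad\text{implies}\quad[I_{Z'}]_i=[I_Z]_i\ \text{ for all }i\le j.
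\end{equation}
For $P\in Z$ and $j\ge1$, let $T_j(Z,P)$ be the space of tangent vectors to $\PP^n$ at $P$ along which all forms in $[I_Z]_j$ have derivative zero. Its dimension $e_j(Z,P)$ is non-increasing in $j$, and $e_1(Z,P)=\dim\spn Z$.

\begin{define}
Let $j\ge1$. An almost reduced scheme $Z$ with at least two points is \emph{$j$-connected} if $h_Z(j)=h_{Z_\red}(j)$ and $h_Z(j)<h_U(j)+h_{Z\setminus U}(j)$ for every non-empty proper part $U$. It is a \emph{$j$-circuit} if in addition $\dim\Omega_j(Z)=1$.
\end{define}

For reduced $Z$ these are the usual notions for the matroid of the $j$-th Veronese image of $Z$. The first condition says that, if $Z$ is not reduced, some relation does not belong to $\Omega_j(Z_\red)$. The second says that for each $U$ there is a relation $\beta$ such that $\beta_U$ is not a relation. Multiplying by suitable linear forms, we see that a $j$-connected scheme is $i$-connected for $1\le i\le j$. In particular, $Z_\red$ spans $\spn Z$.

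We say that $Z$ \emph{splits} if $Z\subseteq L_1\cup L_2$ for positive-dimensional subspaces $L_1,L_2$ of $\spn Z$ that meet in exactly one point $O$. In this case let $\pi_i:L_1\cup L_2\to L_i$ be the retraction that collapses the other subspace to $O$, and let $Z_i$ be the scheme-theoretic image $\pi_i(Z)$. Away from $O$ it agrees with $Z\cap L_i$.

\begin{lemma}\label{lem:split}
Assume that $Z$ is $j$-connected and splits.
\begin{itemize}
\item[(a)] The scheme $Z_i$ contains $O$, spans $L_i$, and is $j$-connected.
\item[(b)] One has $h_Z(a)=h_{Z_1}(a)+h_{Z_2}(a)-1$ for $0\le a\le j$.
\item[(c)] Let $j\ge2$ and $P\in Z\cap L_1$. Then $e_j(Z,P)$ equals $e_j(Z_1,P)$ if $P\ne O$, and $e_j(Z_1,P)+e_j(Z_2,P)$ if $P=O$.
\end{itemize}
\end{lemma}

\begin{proof}
Use an affine chart with origin $O$ that contains $Z$. Then $\pi_i$ is linear, so it pushes relations on $Z$ forward to relations on $Z_i$. Since $Z_\red$ spans $\spn Z$, the scheme $Z_i$ spans $L_i$ and contains $O$ and some other point. A non-empty part $U$ of $Z_i$ avoiding $O$ is a proper part of $Z$, and pushing forward does not change $\beta_U$. If $Z_i$ is not reduced, then $\pi_i$ embeds the non-reduced point of $Z$, so a relation outside $\Omega_j(Z_\red)$ is pushed to one outside $\Omega_j((Z_i)_\red)$. This proves (a).

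Let $f$ be a polynomial of degree at most $j$ vanishing on $Z$. It vanishes on $Z_i\setminus\{O\}$. If $Z_i$ is reduced at $O$, then $h_{Z_i}(j)=h_{Z_i\setminus\{O\}}(j)$ by (a), so $f$ vanishes on $Z_i$. Otherwise $O\in Z$, so $f$ vanishes on $(Z_i)_\red$ and again on $Z_i$. Conversely, $f=f\circ\pi_1+f\circ\pi_2-f(O)$ on $L_1\cup L_2$. Hence $f$ vanishes on $Z$ if and only if it vanishes on $Z_1$ and $Z_2$. The restrictions of $f$ to $L_1$ and $L_2$ can be any two polynomials of degree at most $j$ that agree at $O$. This gives (b). It also gives (c), because $L_1\cup L_2$ is cut out by quadrics.
\end{proof}

For reduced schemes, the inequality in the next result follows from the Kneser theorem for codes of Mirandola and Z\'emor \cite{MZ}, which has been applied to finite sets of points in \cite{LL,ET}. For points in linearly general position, the equality case is close to the Vosper theorem of \cite{MZ}. Our proof uses the ear decomposition familiar from matroid theory.

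\begin{theorem}\label{thm:structure}
Let $Z$ be $j$-connected, and put $k=\dim\spn Z$. Then $\delta_j(Z)\ge k$. If equality holds and $j\ge2$, then $Z$ is a $j$-circuit, or lies on a rational normal curve of degree $k$, or splits.
\end{theorem}

\begin{proof}
We may assume $k=n$. We first build a chain $Z^0\subset\cdots\subset Z^l=Z$ of $j$-connected parts.

Choose a non-zero $\beta_0\in\Omega_j(Z)$ of minimal support. If $Z$ is not reduced, make this choice among the relations outside $\Omega_j(Z_\red)$. Let $Z^0$ be the part of $Z$ on this support. If $\Omega_j(Z^0)\ne K\beta_0$, there is a relation on $Z^0_\red$ not proportional to $\beta_0$. It involves at least two points, so it can be used to remove a reduced point from the support of $\beta_0$. This contradicts minimality. Hence $Z^0$ is a $j$-circuit. Since no non-zero element of $H^0(\Oc_{Z^0})$ annihilates $\beta_0$, we have
\[
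\delta_j(Z^0)=\dim\Omega_{j-1}(Z^0)-1\ge\dim[R]_1\beta_0-1=\dim\spn{Z^0}.
\]

Suppose $Z^i\ne Z$ has been found. Among the $\beta\in\Omega_j(Z)$ whose component off $Z^i$ is not a relation, take one for which this component has minimal support $U$. The set $U$ is reduced. Put $Z^{i+1}=Z^i\cup U$. The $U$-components of the relations on $Z^{i+1}$ are multiples of $\beta_U$. Indeed, otherwise they would form a space spanned by elements of smaller support. These are relations by minimality, whereas $\beta_U$ is not. In particular, $\Omega_j(U)=0$.

If $\Omega_j(Z^{i+1})=\Omega_j(Y)\oplus\Omega_j(Y')$ for complementary parts $Y,Y'$, then $Z^i$ lies in one of them, say in $Y$. Then $\beta_{Y'}\in\Omega_j(U)=0$, so $Y'=\emptyset$. Thus $Z^{i+1}$ is $j$-connected. Consequently $\spn{Z^i}$ and $\spn U$ meet.

We have $\dim\Omega_j(Z^{i+1})=\dim\Omega_j(Z^i)+1$. The $U$-components of the relations of degree $j-1$ on $Z^{i+1}$ include $[R]_1\beta_U$, which has dimension $\dim\spn U+1$. Therefore
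\[
\delta_j(Z^{i+1})-\delta_j(Z^i)\ge\dim\spn U\ge\dim\spn{Z^{i+1}}-\dim\spn{Z^i}.
\]
Summing up gives $\delta_j(Z)\ge k$.

Now assume $\delta_j(Z)=k$ and $j\ge2$. All the above inequalities are equalities, so in each step $\spn U$ meets $\spn{Z^i}$ in exactly one point. Let $Z^a$ be the first member of the chain that spans $\PP^k$. Each later step adds one point and one relation, so $h_Z(j)=h_{Z^a}(j)$. By \eqref{eq:lowerdeg}, every quadric containing $Z^a$ contains $Z$. If $a>0$, then $Z^a\subseteq\spn{Z^{a-1}}\cup\spn U$ splits, and hence so does $Z$. If $l=0$, then $Z$ is a circuit.

There remains the case $a=0<l$. Here $Z^1=Z^0\cup\{Q\}$ and $\Omega_{j-1}(Z^0)=[R]_1\beta_0$. The relation $\beta$ of the first step satisfies $\beta_{Z^0}=\varphi\beta_0$ for some $\varphi\in H^0(\Oc_{Z^0})$. The function $\varphi$ is not constant, since $Q$ alone carries no relation. Let $V=[I_Q]_1$. For $\ell\in V$ we have $\ell\varphi\beta_0=\ell\beta\in[R]_1\beta_0$. So there is a linear map $\psi:V\to[R]_1$ with $\psi(\ell)=\varphi\ell$ on $Z^0$.

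Suppose $\psi-\lambda$ is injective for all $\lambda\in K$. For a basis $\ell_1,\ldots,\ell_k$ of $V$, the $2\times k$ matrix with columns $(\ell_i,\psi(\ell_i))$ is then $1$-generic. Its minors generate the ideal of a rational normal curve \cite[Chapter 6]{E}. They vanish on $Z^0$, and hence on $Z$.

Otherwise let $V_1\ne0$ and $V_2$ be the kernel and the image of some $\psi-\lambda$. Then $V_1V_2$ vanishes on $Z^0$, and hence on $Z$. We have $V_2\ne0$, because $\varphi\neq\lambda$ and $V$ contains a form that vanishes nowhere on $Z^0$. We have $V_1\cap V_2=0$, because $Z^0_\red$ spans $\PP^k$. As $\dim V_1+\dim V_2=k$, the subspaces defined by $V_1$ and $V_2$ split $Z$.
\end{proof}

We call $Z$ \emph{$j$-critical} if $j\ge2$, $Z$ is $j$-connected, and $\delta_j(Z)=\dim\spn Z$. If such a scheme splits, then $Z_1$ and $Z_2$ are $j$-critical by Lemma \ref{lem:split} and Theorem \ref{thm:structure}.

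\begin{corollary}\label{cor:gap}
Let $Z$ be $j$-connected, and put $k=\dim\spn Z$. Then $h_Z(j)\ge jk+1$. If $Z$ is not $j$-critical, then $h_Z(j)\ge j(k+1)$.
\end{corollary}

\begin{proof}
We know $h_Z(1)=k+1$ and $\delta_i(Z)\ge k$ for $2\le i\le j$. So it suffices to show that $\delta_i(Z)=k$ with $2\le i<j$ implies $\delta_j(Z)=k$. Apply Theorem \ref{thm:structure} in degree $i$. Since $\dim\Omega_i(Z)>\dim\Omega_j(Z)>0$, the scheme $Z$ is not an $i$-circuit. If it lies on a rational normal curve of degree $k$, then $h_Z(j)\le jk+1$ and we are done. If it splits, use Lemma \ref{lem:split} and induction on $k$.
\end{proof}

\section{A Determinantal Technique}

As in \cite{CTV,NT}, we will raise the multiplicities one unit at a time. In those papers the required forms are products of linear forms. Here they are determinants, and a dimension count takes the place of the matroid partition in \cite{NT}. We need a well-known fact.

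\begin{lemma}\label{lem:EN}
If a $\mu\times N$ matrix of linear forms has rank $\mu$ at every point of $\PP^{n-1}$, then its $\mu\times\mu$ minors span the space of all forms of degree $\mu$.
\end{lemma}

\begin{proof}
The Eagon--Northcott complex of the surjection $\Oc(-1)^N\to\Oc^\mu$ is exact. After a twist it reads
$\cdots\to\Oc(-2)^{b_2}\to\Oc(-1)^{b_1}\to\Oc^{b_0}\to\Oc(\mu)\to0$,
the last map being given by the minors. As $H^i(\Oc(-i))=0$ for $i\ge1$, this map is surjective on global sections.
\end{proof}

From now on $m_Q$ is the multiplicity of $X$ at $Q$, and $X-P$ is obtained from $X$ by lowering $m_P$ by one.

\begin{proposition}\label{prop:det}
Let $P\in\supp X$, and let $d=qt+b$ with integers $q\ge m$, $t\ge1$, $b\ge0$. Put $\Phi(W)=q\,(h_W(t)-1)+h_W(b)-1$. Assume that every set $W$ with $P\in W\subseteq\supp X$ satisfies
\begin{itemize}
\item[(i)] $w(W)-m_P\le\Phi(W)$;
\item[(ii)] $w(W)+e_t(W,P)-2\le\Phi(W)$, if $m_P\ge2$ and $e_t(W,P)\ge1$.
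\end{itemize}
If $X-P$ is empty or $r(X-P)\le d$, then $r(X)\le d$.
\end{proposition}

\begin{proof}
Work in an affine chart with origin $P$ that contains $X$, and put $\mu=m_P-1$, $\nu=q+1$. We have to show that every form of degree $\mu$ is the degree $\mu$ term of a polynomial of degree at most $d$ that vanishes on $X-P$.

Let $E$ be the space of columns of $\nu$ polynomials, the first $q$ of degree at most $t$ and the last of degree at most $b$. Choose subspaces of row vectors $A_Q\subseteq K^\nu$, of dimension $m_Q$ for $Q\in\supp X\setminus\{P\}$ and of dimension $\mu$ for $Q=P$. Set
\[
G=\{f\in E\mid A_Q\cdot f(Q)=0\text{ for all }Q\ne P\},\qquad G_0=\{f\in G\mid f(P)=0\}.
\]

\emph{Claim:} For a general choice of the subspaces the following hold.
\begin{itemize}
\item[(1)] Evaluation at $P$ maps $G$ onto $K^\nu$.
\item[(2)] For all non-zero $v\in K^n$ and non-zero $c\in A_P$, some $f\in G_0$ has $c\cdot\partial_vf(P)\ne0$.
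\end{itemize}

If (1) fails, there are a set $W\ni P$ and non-zero row vectors $a_Q$, $Q\in W$, with $a_Q\in A_Q$ for $Q\ne P$, such that
\[
\sum_{Q\in W}a_Q\cdot f(Q)=0\quad\text{for all }f\in E.
\]
For fixed $W$, the solutions $(a_Q)$ of this identity form a projective space of dimension $\nu(|W|-1)-\Phi(W)-1$. Given non-zero vectors $a_Q$, the conditions $a_Q\in A_Q$ for $Q\ne P$ have codimension $\nu(|W|-1)-w(W)+m_P$ in the product of Grassmannians. So the bad choices have codimension at least $\Phi(W)-w(W)+m_P+1$. This is positive by (i).

If (2) fails for $v$ and $c$, then $m_P\ge2$ and there is an identity
\[
c\cdot\partial_vf(P)+\sum_{Q\in W}a_Q\cdot f(Q)=0\quad\text{for all }f\in E,
\]
where $P\in W$, the vector $a_P$ is arbitrary, and $0\ne a_Q\in A_Q$ for $Q\ne P$. We may assume $(0,\ldots,0,1)\notin A_P$. Then one of the first $q$ entries of $c$ is non-zero, which forces $v\in T_t(W,P)$. Put $e=e_t(W,P)\ge1$. Up to scaling, $v$ moves in a family of dimension $e-1$. For each $v$, the solutions $(c,(a_Q))$ form a projective space of dimension at most $\nu|W|-\Phi(W)-1$. The conditions $c\in A_P$ and $a_Q\in A_Q$ for $Q\ne P$ have codimension $\nu|W|-w(W)+1$. So the bad choices have codimension at least $\Phi(W)-w(W)-e+3$. This is positive by (ii). As there are finitely many sets $W$, the claim follows.

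The determinant of any $\nu$ elements of $G$ has degree at most $d$. It vanishes to order at least $m_Q$ at each $Q\ne P$, because $m_Q$ independent combinations of its rows vanish there. Extend a basis $c_1,\ldots,c_\mu$ of $A_P$ to a basis $c_1,\ldots,c_\nu$ of $K^\nu$. By (1), there are $f_{\mu+1},\ldots,f_\nu\in G$ whose values at $P$ are the last $\nu-\mu$ vectors of the dual basis. For $f_1,\ldots,f_\mu\in G_0$, the polynomial $\det(c_i\cdot f_l)_{i,l\le\nu}$ vanishes to order at least $\mu$ at $P$. Its term of degree $\mu$ is the determinant of the linear terms of $(c_i\cdot f_l)_{i,l\le\mu}$. By (2) and Lemma \ref{lem:EN}, these determinants span all forms of degree $\mu$.
\end{proof}

\section{Weight Estimates}

In order to apply Proposition \ref{prop:det}, we compare weights with Hilbert functions. We begin with critical schemes, where the induction requires us to change the weights.

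Fix positive integers $d$ and $m$. Let $u$ be a finitely supported function from a linear space $L$ to $\{0,\ldots,m\}$, and write $u(Y)$ for the sum of its values at the points of $Y$. We call $u$ \emph{admissible} if $u(C)\le d\deg C+1$ for every curve $C\subseteq L$ of minimal degree. For $P\in L$ put
\[
\gamma_u(P)=\max_C\,\bigl(u(C)-d\deg C\bigr),
\]
where $C$ is a curve of minimal degree in $L$ through $P$, or $C=\{P\}$, counted with degree zero. If $u$ is admissible, then $u(P)\le\gamma_u(P)\le\max\{u(P),1\}$.

\begin{lemma}\label{lem:critical}
Let $Z$ be $j$-critical, $P\in Z$, and $d\ge(j+\frac12)m$. Let $u$ be admissible on $\spn Z$, and put $F(Z)=\frac dj\,(h_Z(j)-1)$.
\begin{itemize}
\item[(a)] One has $u(Z)\le F(Z)+\gamma_u(P)$.
\item[(b)] If $Z$ is reduced away from $P$, $u(P)\ge2$, and $e=e_j(Z,P)\ge1$, then $u(Z)+e-2\le F(Z)$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $k=\dim\spn Z$. In (b) we may assume that $Z$ is not reduced. Indeed, adjoining a non-zero vector of $T_j(Z,P)$ to a reduced $Z$ does not change its ideal in degrees at most $j$, and the result is again $j$-critical. We go through the cases of Theorem \ref{thm:structure}.

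\emph{Case 1}: $Z$ lies on a rational normal curve $C$ of degree $k$. This includes the case $k=1$. Then $F(Z)=dk$, $e_j(Z,P)\le1$ and $u(Z)\le u(C)\le dk+1$. Both assertions follow.

\emph{Case 2}: $Z$ is a $j$-circuit and $k\ge2$. Put $h=h_Z(j)\ge jk+1$, so that $\deg Z=h+1$. Then
\[
F(Z)\ge m(h-1)+\frac{m(h-1)}{2j}\ge mh+\frac m2\,(k-2).
\]
Now (a) follows from $u(Z)\le mh+u(P)$. In (b), the scheme $Z$ has only $h$ points, $m\ge2$, and $e\le k$. So $u(Z)+e-2\le mh+k-2\le F(Z)$.

\emph{Case 3}: $Z$ splits, say with $P\in L_1$. By Lemma \ref{lem:split}, $F(Z)=F(Z_1)+F(Z_2)$. Let $\gamma=\gamma_{u|L_2}(O)$, attained by $C_2\subseteq L_2$. Define $u_1$ on $L_1$ by $u_1(O)=\gamma$ and $u_1=u$ elsewhere. If $C\subseteq L_1$ is $\{O\}$ or a curve of minimal degree through $O$, then so is $C\cup C_2$ in $\spn Z$, and
\[
u_1(C)-d\deg C=u(C\cup C_2)-d\deg(C\cup C_2).
\]
Hence $u_1$ is admissible and $\gamma_{u_1}(P)\le\gamma_u(P)$. Part (a) for $Z_2$ and $O$ gives
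\begin{equation}\label{eq:contract}
u(Z)\le u(Z_1\setminus\{O\})+u(Z_2)\le u_1(Z_1)+F(Z_2).
\end{equation}
Thus (a) follows from (a) for $Z_1$ and $u_1$.

Consider (b). If $e_j(Z_1,P)=e$, combine \eqref{eq:contract} with (b) for $Z_1$ and $u_1$. By Lemma \ref{lem:split}(c) and symmetry, the only other possibility is that $P=O$ and $e=e'+e''$, where $e'=e_j(Z_1,P)$ and $e''=e_j(Z_2,P)$ are both positive. Then $u(P)\ge2$ and the induction hypothesis give
\[
u(Z)+e-2\le(u(Z_1)+e'-2)+(u(Z_2)+e''-2)\le F(Z).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:weights}
Let $t\ge2$ and $d\ge\max\{\rho(X),\seg_tX,(t+\frac12)m\}$ be integers. Let $P\in W\subseteq\supp X$ and $1\le j\le t$. Then
\begin{itemize}
\item[(a)] $w(W)-m_P\le\frac dj\,h_W(j)-\frac dt$;
\item[(b)] $w(W)+e_j(W,P)-2\le\frac dj\,h_W(j)-\frac dt$, if $m_P\ge2$ and $e_j(W,P)\ge1$.
\end{itemize}
\end{proposition}

\begin{proof}
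Since $d\ge\rho(X)$, the multiplicities define an admissible function on every linear subspace. Every subspace $L$ of dimension $k\ge1$ satisfies
\begin{equation}\label{eq:Lt}
w(L)+k-2\le d(k+1)-\tfrac dt .
\end{equation}
For $k\ge2$ this is the inequality $d\ge\seg_tX$, and for $k=1$ it follows from $w(L)\le d+1$.

First we prove (a) and (b) with $W$ replaced by a $j$-connected scheme $Z\ni P$ that is supported in $\supp X$ and reduced away from $P$. If $Z$ is $j$-critical, they follow from Lemma \ref{lem:critical}, as $j\le t$. If not, they follow from Corollary \ref{cor:gap}, \eqref{eq:Lt}, and $e_j(Z,P)\le\dim\spn Z$. Assertion (a) also holds for $Z=\{P\}$. Since $P$ is arbitrary and $m\le d/t$, we get
\begin{equation}\label{eq:other}
w(Z)\le\tfrac dj\,h_Z(j)
\end{equation}
for every subset $Z\subseteq\supp X$ that is a point or is $j$-connected.

Now let $Y$ be an almost reduced scheme with $h_Y(j)=h_{Y_\red}(j)$. Divide $Y$ into as many parts as possible subject to the values of their Hilbert functions at $j$ adding up to $h_Y(j)$. Each part has the same value as its reduction, so it is a reduced point or is $j$-connected. For $Y=W$, apply (a) to the part containing $P$ and \eqref{eq:other} to the other parts. This proves (a).

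For (b), take $0\ne v\in T_j(W,P)$, and let $Y$ be $W$ together with the tangent vector $v$. Then $h_Y(j)=h_W(j)$. The part $Z_v$ containing $P$ is $j$-connected, and $v\in T_j(Z_v,P)=T_j((Z_v)_\red,P)$. Only finitely many sets $(Z_v)_\red$ occur, and $K$ is infinite. So $T_j(W,P)\subseteq T_j(Z_v,P)$ for some $v$. Apply (b) to this $Z_v$ and \eqref{eq:other} to the other parts.
\end{proof}

\section{Fat Points on Curves}

Here we study the scheme-theoretic intersection of $X$ with a curve. The lower bound is immediate.

\begin{lemma}\label{lem:lower}
One has $\rho(X)\le r(X)$.
\end{lemma}

\begin{proof}
Let $d=r(X)$, and let $C$ be a connected curve. The subscheme $X\cap C$ imposes independent conditions on forms of degree $d$. Hence $w(C)\le\deg(X\cap C)\le h^0(\Oc_C(d))\le d\deg C+1$.
\end{proof}

We recall some standard facts. A curve $D$ of degree at most $N$ is $N$-regular (see \cite[Theorem 1.1]{GLP} and the remark on reducible curves there). So $[I_D]_N$ generates its ideal sheaf, and $[R]_d\to H^0(\Oc_D(d))$ is onto for $d\ge N$. If $H$ is a general hyperplane section of a curve $B$ of degree $e$, then
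\begin{equation}\label{eq:section}
h_B(j)-h_B(j-1)\ge h_H(j)\ge\min\{j+1,e\}.
\end{equation}
If $B$ is connected and $k=\dim\spn B$, then $h_H(j)\ge\min\{k+j-1,e\}$ for $j\ge1$. Hence the arithmetic genus of $B$ satisfies
\begin{equation}\label{eq:genus}
0\le p_a(B)\le\binom{e-k+1}2 .
\end{equation}

\begin{proposition}\label{prop:curve}
Let $D$ be a curve of degree at most $N$, where $N\ge2$. Assume that the multiplicities of $X$ are at most $m$, that $d\ge\max\{\rho(X),N^3m\}$, and that
\begin{equation}\label{eq:L}
w(L)\le d(\dim L+1)-\max\{m-1,1\}\quad\text{whenever }\dim L\ge2 .
\end{equation}
Then $\Omega_d(X\cap D)=0$.
\end{proposition}

\begin{proof}
For a subcurve $B\subseteq D$, let $\Jc_B\subseteq\Oc_B$ be the ideal sheaf of $X\cap B$. If the assertion fails, then $H^1(\Jc_D(d))\ne0$. Choose $B$ minimal with $H^1(\Jc_B(d))\ne0$.

We start with the automatic adjunction argument of \cite[Lemma 2.4]{CFHR}. Every non-zero torsion-free quotient of $\Jc_B$ equals $\Jc_{B'}$ for a subcurve $B'$. By duality there is a non-zero map $\Jc_B(d)\to\omega_B$, and by minimality of $B$ it is injective. Minimality also shows that $\Jc_B$ is indecomposable. The endomorphism sheaf $\Ec$ of $\Jc_B$ is a sheaf of rings between $\Oc_B$ and its normalization. It has no non-trivial global idempotent, so $h^0(\Ec)=1$. Hence $B$ is connected, and $\Ec/\Oc_B$ has length $\chi(\Ec)-\chi(\Oc_B)\le g:=p_a(B)$.

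At a point of $X$ that is singular on $B$, with maximal ideal $\mm$, the stalk of $\Ec$ contains $\operatorname{End}(\mm)$, which is larger than the local ring. So there are at most $g$ such points. Put $e=\deg B$ and $k=\dim\spn B$. From $\chi(\Jc_B(d))\le\chi(\omega_B)$ we obtain
\begin{equation}\label{eq:chi}
\deg(X\cap B)\ge de+2-2g .
\end{equation}
This inequality is strict if $\Ec\ne\Oc_B$, because the endomorphism sheaf of $\omega_B$ is $\Oc_B$.

The length of $X\cap B$ at $Q$ is $m_Q$ if $B$ is smooth there, and at most $em_Q$ in any case. By \eqref{eq:genus} and \eqref{eq:chi}, this gives $w(B)>de-N^3m\ge d(e-1)$. If $k=1$, then $e=1$. If $k\ge2$, then \eqref{eq:L} yields $e\le k+1$. In the case $e=k$ we have $g=0$ and $w(B)\ge de+2$, contrary to $d\ge\rho(X)$. So $e=k+1$, $k\ge2$ and $g\le1$. If no point of $X$ is singular on $B$, then $w(B)\ge d(k+1)$, contrary to \eqref{eq:L}.

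Thus $g=1$, exactly one point $Q$ of $X$ is singular on $B$, the quotient $\Ec_Q/\Oc_{B,Q}$ has length one, and $\deg(X\cap B)\ge d(k+1)+1$. It suffices to show that $X\cap B$ has length at most $2m_Q-1$ at $Q$, for then $w(B)\ge d(k+1)+2-m$ contradicts \eqref{eq:L}. This is clear if $m_Q=1$. For $m_Q\ge2$ it follows once we know that $B$ has multiplicity two at $Q$.

To see this, pass to completions (compare \cite[Appendix A]{S}). Let $\widetilde\Oc=\prod_{i=1}^bK[[t_i]]$ be the normalization of $\Oc_{B,Q}$, and let $\nn$ be its Jacobson radical. Replacing $\Oc_{B,Q}$ by $K+\nn$ gives a connected curve, so $\dim\nn/\mm\le g=1$. If $\mm=\nn$, then $\Ec_Q=\widetilde\Oc$, so $b=2$ and $Q$ is a node. Otherwise $\mm+\nn^2\ne\nn$. Then $\mm\supseteq\nn^2$, and $\mm/\nn^2$ is a hyperplane $\sum\lambda_iy_i=0$ in $\nn/\nn^2=K^b$. Since $\nn\mm\subseteq\mm$, we get $\Ec_Q=K+\nn$. No $\lambda_i$ is zero, for otherwise the $i$-th idempotent would preserve $\mm$. If $b\ge3$, the coordinatewise products of vectors in the hyperplane span $K^b$. Then $\mm^a=\nn^a$ for all $a\ge2$, and $\Ec_Q=\widetilde\Oc$, a contradiction. So $b\le2$, and $Q$ is an ordinary cusp or a tacnode.
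\end{proof}

\section{The Regularity Bounds}

We are ready to prove the bounds stated in the introduction. We start with the explicit one.

\begin{theorem}\label{thm:explicit}
Let $X\subset\PP^n$ be a fat point scheme with largest multiplicity $m$. For every integer $t\ge2$,
\[
\rho(X)\le r(X)\le\max\left\{\rho(X),\ \seg_tX,\ \left\lceil(t+\tfrac12)m\right\rceil\right\}.
\]
\end{theorem}

\begin{proof}
The first inequality is Lemma \ref{lem:lower}. Let $d$ be the right-hand side, and pick $P\in\supp X$. By induction on the total weight, $X-P$ is empty or $r(X-P)\le d$. Write $d=qt+b$ with $0\le b<t$. Then $q\ge m$.

Let $M$ be the left-hand side of (i) or (ii) in Proposition \ref{prop:det}. Proposition \ref{prop:weights} with $j=t$ gives $h_W(t)-1\ge tM/d$. Moreover, $h_W(b)>bM/d$. This is trivial for $b=0$. For $b\ge1$ it follows from Proposition \ref{prop:weights} with $j=b$, as $e_b(W,P)\ge e_t(W,P)$. Hence $\Phi(W)>M-1$. Both sides are integers, so $\Phi(W)\ge M$, and Proposition \ref{prop:det} gives $r(X)\le d$.
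\end{proof}

\begin{corollary}\label{cor:equality}
Assume $\seg X\ge1+\max\{5m/2,\,4n-2\}$. Then $r(X)=\seg X$ if and only if some curve $C$ of minimal degree satisfies $\left\lceil\frac{w(C)-1}{\deg C}\right\rceil=\seg X$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:lower} and \cite[Theorem 5.3]{NT}, we have $\rho(X)\le r(X)\le\seg X$. So the condition is sufficient. If it fails, then $\rho(X)\le d:=\seg X-1$. A subspace $L$ of dimension $k\ge2$ has $w(L)\le(d+1)k+1$, and thus $w(L)+k-2\le dk+2k-1\le d(k+\frac12)$. Therefore $\seg_2X\le d$, and Theorem \ref{thm:explicit} gives $r(X)\le d$.
\end{proof}

In larger degrees we obtain the optimal numerator.

\begin{theorem}\label{thm:optimal}
There is an integer $c_n$, depending only on $n$, such that every fat point scheme $X\subset\PP^n$ with largest multiplicity $m$ satisfies
\[
\rho(X)\le r(X)\le\max\{\rho(X),\ \seg'X,\ c_nm\}.
\]
\end{theorem}

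\begin{proof}
Put $A=4(n+1)$, $t=3A$ and $N=(2n+2)A$. Let $d$ be the right-hand side, where $c_n\ge N^3$ is large enough for the estimates below. Then \eqref{eq:L} holds. In particular, $w(\PP^n)\le(n+1)d$.

Call an irreducible curve $C$ \emph{heavy} if $\deg C<A$ and $w(C)>\frac d2\deg C$. Two heavy curves meet in at most $A^2$ points. So the union of $2n+3$ heavy curves would have weight at least $(2n+3)\frac d2-\binom{2n+3}2A^2m$, which exceeds $(n+1)d$ for large $c_n$. Hence the union $D$ of all heavy curves has degree at most $N$. It may be empty. Let $X''=\sum_{P_i\notin D}m_iP_i$.

\emph{Claim:} $\Omega_{d-Nm}(X'')=0$.

This is clear if $X''$ has at most one point. Otherwise, by \eqref{eq:NT} and because $c_n$ is large, it suffices to show
\begin{equation}\label{eq:light}
\frac{t\,w(W)}{h_W(t)-1}\le\frac{3d}4+t^{n+1}m\qquad\text{for }W\subseteq\supp X'',\ |W|\ge2 .
\end{equation}
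This holds if $h_W(t)-1\ge2(n+1)t$, so assume the contrary. The reduced zero locus $\Lambda$ of $[I_W]_t$ satisfies $h_\Lambda(t)=h_W(t)$. By \eqref{eq:section}, a curve $B$ of degree $e$ has $h_B(t)-1\ge\frac{2t}3\min\{e,A\}$. Therefore all curves in $\Lambda$ have degree less than $A$. It follows that $\Lambda$ consists of a curve of degree $e$, with $0\le e<A$, and of isolated points. By B\'ezout's theorem there are at most $t^n$ of the latter. Heavy curves do not meet $W$, so $w(W)\le\frac d2e+t^nm$. Together with $h_W(t)-1\ge\max\{1,\frac{2t}3e\}$, this gives \eqref{eq:light} and the claim.

Suppose there is a non-zero $\beta\in\Omega_d(X)$, and put $J=[I_D]_N$. Multiplying $\beta$ by an element of $J$ lowers the multiplicities at all points on $D$ by one. So $J^m\beta\subseteq\Omega_{d-Nm}(X'')=0$. Let $a<m$ be maximal with $J^a\beta\ne0$. The elements of $J^a\beta$ are annihilated by $J$, and $J$ generates the ideal sheaf of $D$. Hence $D\ne\emptyset$ and
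\begin{equation}\label{eq:peel}
\Omega_{d'}(X'\cap D)\ne0,\quad\text{where }\ d'=d-aN,\quad X'=\sum_{P_i\in D}\max\{m_i-a,0\}P_i .
\end{equation}

Put $m'=m-a$ and $\theta=m'/m$. The multiplicities of $X'$ are at most $m'$, its weight function $w'$ satisfies $w'\le\theta w$, and $d'\ge\theta d$ because $d\ge Nm$. Thus $d'\ge N^3m'$ and $d'\ge\rho(X')$. If $a=0$, then $X'$ satisfies \eqref{eq:L}. If $a\ge1$, then $\theta<1$ and
\[
w'(L)\le d'(\dim L+1)-\theta(m-1)=d'(\dim L+1)-m'+\theta
\]
for $\dim L\ge2$. So $w'(L)\le d'(\dim L+1)-m'$, and \eqref{eq:L} holds for $X'$, $d'$ and $m'$. In both cases \eqref{eq:peel} contradicts Proposition \ref{prop:curve}.
\end{proof}

We close with two examples. The first shows that Theorem \ref{thm:optimal} is sharp for all $n$ and $m$.

\begin{example}\label{exa:sharp}
Let $B\subset\PP^n$ be an irreducible non-degenerate rational curve of degree $n+1$ with a node $P$, and let $d\ge m+n+1$.

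For $m\ge2$, let $X$ consist of $mP$ and $d(n+1)+2-2m$ further simple points of $B$. The forms of degree $d$ in $I_P^m$ pull back to a space of dimension at most $d(n+1)+1-2m$ on the normalization of $B$. So $r(X)>d$. For $m=1$, let $X$ be the $d(n+1)$ points cut out on $B$ by a general hypersurface of degree $d$. Then $h_X(d)<h^0(\Oc_B(d))=d(n+1)$, so again $r(X)>d$.

In both cases $w(\PP^n)+\max\{m-1,1\}=d(n+1)+1$. Proper subspaces have weight at most $m+n$. A curve $C$ of minimal degree has weight at most $m+(n+1)\deg C$, so $\rho(X)\le d$. For $d\ge c_nm$ we conclude that
\[
r(X)=\seg'X=d+1,
\]
and that Theorem \ref{thm:optimal} becomes false if the numerator in $\seg'X$ is lowered by one. In comparison, $\seg X$ grows like $\frac{n+1}n\,d$. Taking instead $d=(t+\frac12)m$, with $m$ large and even, shows that $1/t$ cannot be replaced by a number smaller than $1/(t+\frac12)$ in Theorem \ref{thm:explicit}.
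\end{example}

\begin{example}\label{exa:quartic}
Let $B\subset\PP^2$ be an irreducible quartic with three nodes, let $m\ge3$, and put $d=2m-1$. Let $X$ consist of the nodes, each with multiplicity $m$, and $2m-2$ further simple points of $B$. By B\'ezout's theorem, lines have weight at most $2m=d+1$, and conics have weight at most $3m+2\le2d+1$. So $\rho(X)\le d=\seg'X$. On the other hand, the forms of degree $d$ vanishing to order $m$ at the nodes pull back to a space of dimension at most $4d-6m+1=2m-3$ on the normalization of $B$. Hence $r(X)>d$, and the term $c_nm$ in Theorem \ref{thm:optimal} cannot be omitted.
\end{example}

\end{document}
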